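\documentclass[10pt]{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{\nu,\theta}}
\newcommand{\TT}{\mathcal{T}_{\nu,\theta}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Polyatomic BGK model via a renewal inequality]{Ellipsoidal BGK model for polyatomic molecules near Maxwellians: A short proof by a renewal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yun's theorem on global existence and exponential decay for the polyatomic ellipsoidal BGK model near a global Maxwellian. For the linearized equation, the moments that enter the relaxation operator obey a renewal inequality whose kernel has mass less than one, by the Riemann--Lebesgue lemma. This replaces the coercivity estimates and both micro-macro systems. One contraction argument then gives the global solution for all $0\leq\theta\leq1$. The original statement needs two corrections, concerning the limit when $\theta=0$ and the number of derivatives in the internal variable. We show that both are necessary.
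\end{abstract}
\maketitle

\section{Introduction}

The BGK model \cite{BGK} describes a rarefied gas by letting the distribution function relax to a Maxwellian built from its own moments. For polyatomic molecules, Andries, Le Tallec, Perlat and Perthame \cite{ALPP} introduced the ellipsoidal version
\begin{equation}\label{BGK}
\partial_tF+v\cdot\nabla_xF=A_{\nu,\theta}\big(\M(F)-F\big),\qquad F|_{t=0}=F_0 .
\end{equation}
Here $F=F(t,x,v,I)$ with $(x,v,I)\in\mathbb{T}^3\times\R^3\times\R_+$, and the parameters satisfy $\delta>0$, $-1/2<\nu<1$ and $0\leq\theta\leq1$. We write
\[
z=I^{2/\delta}
\]
for the internal energy of a molecule. The macroscopic fields are given by
\begin{align*}
\rho&=\int F\,dvdI,&\rho\,\Theta&=\int(v-U)\otimes(v-U)F\,dvdI,\\
\rho U&=\int vF\,dvdI,&\frac{\delta}{2}\rho\,T_{I,\delta}&=\int zF\,dvdI,
\end{align*}
together with $T_{tr}=\frac13\tr\Theta$ and $T_\delta=(3T_{tr}+\delta T_{I,\delta})/(3+\delta)$. With
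\[
T_\theta=\theta T_\delta+(1-\theta)T_{I,\delta},\qquad
\TT=\theta T_\delta Id+(1-\theta)\big\{(1-\nu)T_{tr}Id+\nu\Theta\big\},
\]
the ellipsoidal Maxwellian is
\begin{equation}\label{M}
\M(F)=\frac{\rho\Lambda_\delta}{\sqrt{\det(2\pi\TT)}\,T_\theta^{\delta/2}}
\exp\Big(-\frac12(v-U)^\top\TT^{-1}(v-U)-\frac{z}{T_\theta}\Big),
\end{equation}
where $\Lambda_\delta^{-1}=\int_0^\infty e^{-z}dI$. The collision frequency is
\[
A_{\nu,\theta}=a\rho T_\delta,\qquad a=\frac1{1-\nu+\theta\nu}>0 .
\]

We consider perturbations $F=m+\sqrt m f$ of the global Maxwellian
\[
m(v,I)=(2\pi)^{-3/2}\Lambda_\delta\,e^{-|v|^2/2-z}.
\]
Separating the linear part of the right-hand side turns (\ref{BGK}) into
\begin{equation}\label{LBGK}
\partial_tf+v\cdot\nabla_xf=Lf+\Gamma(f),\qquad f|_{t=0}=f_0 .
\end{equation}
Yun \cite{Yun19} studied this problem by the nonlinear energy method. He found that the kernel of $L$ gains a dimension at $\theta=0$, and accordingly used two coercivity estimates and two micro-macro systems.

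Our starting point is that $L=a(K-1)$, where $K$ has finite rank and $\|K\|\leq1$. Let $\Pi$ be the projection onto the eleven moments that enter (\ref{M}). If $w$ solves the linearized equation and its conserved quantities vanish, Duhamel's formula gives
\[
\|\Pi w(t)\|\leq e^{-at}\|w(0)\|+\int_0^tae^{-a(t-\tau)}q(t-\tau)\,\|\Pi w(\tau)\|\,d\tau
\]
with $q\leq1$. Free transport mixes every nonzero spatial frequency, so $q<1$ for large times. The kernel $ae^{-at}q(t)$ thus has mass less than one, and exponential decay follows. The dimension of $\ker L$ plays no role. Since the decay is obtained directly, the nonlinear problem can be solved on $[0,\infty)$ in one step, with no local theory, energy estimate or continuation argument.

\subsection{Main result}
Fix $N\geq4$. Let $\ell=N$ if $2/\delta$ is an integer. Otherwise let $\ell$ be the largest integer with
\[
\ell\leq N\quad\text{and}\quad\ell<\frac2\delta+\frac12 .
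\]
Thus $\ell$ is the number of $I$-derivatives, up to $N$, that $\sqrt m$ itself has in $L^2$. Put
\[
\tn{f(t)}^2=\sum_{\substack{|\alpha|+|\beta|\leq N\\ \alpha_4\leq\ell}}\|\partial^\alpha_\beta f(t)\|^2_{L^2_{x,v,I}},\qquad
\E\big(f(t)\big)=\frac12\tn{f(t)}^2+\int_0^t\tn{f(\tau)}^2d\tau,
\]
where $\partial^\alpha_\beta=\partial_t^{\alpha_0}\partial_{x_1}^{\alpha_1}\partial_{x_2}^{\alpha_2}\partial_{x_3}^{\alpha_3}\partial_I^{\alpha_4}\partial_v^\beta$. In the initial energy $\E(0)$, the time derivatives are computed from the equation; see (\ref{jet}).

Set $\sigma=0$ if $\theta>0$, and $\sigma=\int f_0z\sqrt m\,dxdvdI$ if $\theta=0$. Let $m_*=m+\sqrt mf_*$ be the Maxwellian (\ref{M}) with
\[
\rho=1,\quad U=0,\quad\TT=\Big(1-\frac{2\sigma}3\Big)Id,\quad T_\theta=1+\frac{2\sigma}\delta .
\]
It has the mass, momentum and energy of $m$, and $f_*=0$ exactly when $\sigma=0$. In particular, $f_*=0$ whenever $\theta>0$.

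\begin{theorem}\label{main}
Let $-1/2<\nu<1$, $0\leq\theta\leq1$, $\delta>0$ and $N\geq4$. There are $\varepsilon,\lambda,C>0$, depending only on these parameters, with the following property. If $F_0=m+\sqrt mf_0\geq0$ satisfies
\begin{equation}\label{cons}
\int f_0\,\Big(1,\,v,\,\frac12|v|^2+z\Big)\sqrt m\,dxdvdI=0
\end{equation}
and $\E(0)<\varepsilon$, then (\ref{LBGK}) has a unique global solution $f$, and for all $t\geq0$:
\begin{enumerate}
\item $F=m+\sqrt mf\geq0$, and (\ref{cons}) holds with $f(t)$ in place of $f_0$;
\item $\E\big(f(t)-f_*\big)\leq C\E(0)$;
\item $\tn{f(t)-f_*}^2\leq C\E(0)e^{-2\lambda t}$.
\end{enumerate}
Uniqueness holds among solutions that are continuous in time with values in $H^2_xL^2_{v,I}$, a class that contains every solution with locally bounded energy.
\end{theorem}

Theorem 1.1 of \cite{Yun19} is this statement with $N$ in place of $\ell$ and $0$ in place of $f_*$. We therefore recover it exactly when $\ell=N$ and $\sigma=0$, for instance for a diatomic gas ($\delta=2$) with $\theta>0$. In the remaining cases it is false as printed:

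\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $\theta=0$. The hypotheses of Theorem \ref{main} allow $\sigma\neq0$, for arbitrarily small $\E(0)$. For all such data, $f(t)$ does not tend to zero and $\E(f(t))$ is unbounded.
\item Let $\ell<N$. There are smooth, compactly supported data satisfying the hypotheses of Theorem \ref{main}, with $\sigma=0$ and with $\E(0)$ arbitrarily small even if all $I$-derivatives are counted, such that
\[
\int_0^{t_1}\|\partial_I^{\ell+1}f(t)\|^2_{L^2_{x,v,I}}dt=\infty\quad\text{for every }t_1>0 .
\]
\end{enumerate}
\end{proposition}

We turn to earlier work. Near a Maxwellian, the monatomic BGK and ellipsoidal BGK models were treated in \cite{Bello,Yun10,Yun15}. The last two papers, like \cite{Yun19}, use Guo's energy method \cite{Guo}. For the polyatomic model, the $H$-theorem is in \cite{ALPP} and mild solutions are constructed in \cite{PY}. The special role of $\theta=0$, including the change of the limiting Maxwellian, was observed at the level of entropy production in \cite{PY2}. Relativistic polyatomic models near equilibrium are studied in \cite{HRY,Hwang}.

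A second approach constructs hypocoercive Lyapunov functionals \cite{MN,DMS,AAC}. After \cite{Yun19}, the result closest to ours is that of Achleitner, Arnold and Carlen \cite{AAC}. They prove nonlinear stability on the torus for the monatomic model with constant collision frequency, using Lyapunov matrices in a Hermite basis. Their rates are explicit, while we make no attempt to optimize $\lambda$. Recent work includes a comparison principle for degenerately dissipative systems \cite{RG} and entropy decay for BGK solutions under uniform pointwise bounds \cite{Lee}.

The tools used here are classical. Linear decay followed by a contraction is Ukai's scheme \cite{Ukai}. Expanding about damped free transport goes back at least to Vidav \cite{Vidav}; see \cite{LM,CMT} for equations that conserve only mass. Closing a Volterra equation on moments is familiar from Landau damping \cite{MV}. Recovering regularity by a second use of Duhamel's formula is in the spirit of \cite{GMM}, and prescribing initial time derivatives is standard for hyperbolic problems \cite{RM}. The formula for $K$ in Lemma \ref{K} is due to Yun \cite{Yun19}, and we derive it again by matching moments. The simplification comes from the observation that $\|K\|\leq1$ already makes the Volterra kernel a strict contraction, so that no spectral analysis is needed.

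We use the following conventions.
\begin{itemize}
\item $\mathbb{T}^3=\R^3/(2\pi\mathbb{Z})^3$, with measure normalized to one. The value of the period is immaterial.
\item $C$ denotes constants depending only on $N,\nu,\theta,\delta$.
\item For $0\leq s\leq N$, $\HH^s$ is the space of functions of $(x,v,I)$ whose derivatives of order at most $s$, with at most $\ell$ of them in $I$, lie in $L^2$. Its norm is $\|\cdot\|_s$. The subspace of $\HH^N$ of functions independent of $x$ is $Z$.
\item $\mathcal{C}=\bigcap_{j=0}^NC^j([0,\infty);\HH^{N-j})$. For $f\in\mathcal{C}$ we have $\tn{f(t)}^2=\sum_j\|\partial_t^jf(t)\|_{N-j}^2$. For scalar functions of $(t,x)$, $\tn{\cdot}$ is defined in the same way with $L^2_x$ norms.
\end{itemize}

Section 2 computes $L$, and Section 3 proves the linear decay. Section 4 estimates $\Gamma$. Theorem \ref{main} is proved in Section 5. Section 6 proves Proposition \ref{sharp} and is not needed for the theorem.

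\section{Linearization of the polyatomic BGK model}

Let $\Pi$ be the orthogonal projection of $L^2_{v,I}$ onto the eleven-dimensional space
\[
V=\operatorname{span}\{1,\,v_i,\,v_iv_j,\,z\}\sqrt m .
\]
The macroscopic fields of $F=m+\sqrt mf$ are rational functions of $u=\Pi f$, and at $u=0$ they are those of $m$. Hence, for $u$ in a small closed ball $\OO\subset V$ centered at $0$, we may write
\[
A_{\nu,\theta}=A(u)>0,\qquad\frac{\M(F)-m}{\sqrt m}=G(u),
\]
where $A$ is smooth, $A(0)=a$ and $G(0)=0$. The right-hand side of (\ref{LBGK}) is
\begin{equation}\label{Q}
Q(f)=A(\Pi f)\big\{G(\Pi f)-f\big\}.
\end{equation}

\begin{lemma}\label{smooth}
We have $V\subset Z$. If $\OO$ is small, then $G:\OO\to Z$ is smooth and $G'(0)V\subset V$.
\end{lemma}
\begin{proof}
By (\ref{M}), $G(u)=e^{p_u}-e^{p_0}$, where $e^{p_0}=\sqrt m$ and $p_u$ is a linear combination of $1,v_i,v_iv_j,z$ with coefficients smooth in $u$. Differentiating at $u=0$ gives $G'(0)V\subset V$.

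For small $\OO$ we have $e^{p_u}\leq Ce^{-|v|^2/8-z/4}$, and each derivative of $e^{p_u}$ in $(u,v,z)$ is $e^{p_u}$ times a polynomial in $(v,z)$. Taking $j\leq\ell$ derivatives in $I$ produces in addition constant multiples of $I^{2n/\delta-j}$ with $1\leq n\leq j$. These factors are square integrable near $I=0$: either $2/\delta-j>-1/2$, or $z$ is a polynomial in $I$ and no negative power occurs. Dominated convergence now shows that $G$ is smooth with values in $Z$. The same bounds give $V\subset Z$.
\end{proof}

Under the probability measure $m\,dvdI$, the variable $v$ is a standard Gaussian, and $z$ is independent of $v$ with mean and variance $\delta/2$. So $V$ is the orthogonal sum of
\begin{align*}
V_0&=\operatorname{span}\big\{1,\,v_i,\,\tfrac12|v|^2+z\big\}\sqrt m,\\
V_1&=\operatorname{span}\big\{\tfrac13|v|^2-\tfrac2\delta z\big\}\sqrt m,\\
V_2&=\big\{(v^\top\Sigma v)\sqrt m:\ \Sigma=\Sigma^\top,\ \tr\Sigma=0\big\}.
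\end{align*}
Let $P_0,P_1,P_2$ be the corresponding orthogonal projections.

\begin{lemma}\label{K}
The operator $K=G'(0)\Pi$ is given by
\[
K=P_0+(1-\theta)P_1+(1-\theta)\nu P_2 .
\]
Moreover, $Q(f)$ is orthogonal to $\NN=\ker(K-1)$ whenever $\Pi f\in\OO$.
\end{lemma}
\begin{proof}
Set $\kappa_0=1$, $\kappa_1=1-\theta$ and $\kappa_2=(1-\theta)\nu$. The definitions of $\TT$ and $T_\theta$ give, for traceless $\Sigma$,
\begin{gather*}
\tr\TT+\delta T_\theta=3T_{tr}+\delta T_{I,\delta},\qquad
\tfrac13\tr\TT-T_\theta=\kappa_1(T_{tr}-T_{I,\delta}),\\
\tr(\Sigma\TT)=\kappa_2\tr(\Sigma\Theta).
\end{gather*}
The fields $\rho,U,\Theta,T_{I,\delta}$ of the function $\M(F)$ are $\rho,U,\TT,T_\theta$. Therefore, for $\phi(v,z)\sqrt m\in V_i$,
\[
\int\phi\,\M(F)\,dvdI=\kappa_i\int\phi F\,dvdI+(1-\kappa_i)\rho\,\phi(U,0).
\]
The last term vanishes if $\kappa_i=1$, and is $O(|U|^2)$ otherwise. Subtracting the same identity for $F=m$, we get
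\[
P_iG(u)=\kappa_iP_iu+O(|u|^2),
\]
with no error term if $\kappa_i=1$. Since $G'(0)V\subset V$, this gives the formula for $K$. The case $\kappa_i=1$, inserted in (\ref{Q}), gives $Q(f)\perp\NN$.
\end{proof}

Thus $\NN=V_0$ for $\theta>0$, and $\NN=V_0\oplus V_1$ for $\theta=0$. In both cases $K$ is self-adjoint and
\begin{equation}\label{gap}
K=K\Pi=\Pi K,\qquad\|K\|=1,\qquad\kappa:=\|K|_{\NN^\perp}\|<1 .
\end{equation}
By (\ref{Q}), $Q=L+\Gamma$ with $L=a(K-1)$ and
\begin{equation}\label{Gamma}
\Gamma(f)=R(\Pi f)-\big(A(\Pi f)-a\big)f,\qquad R(u)=A(u)G(u)-aKu .
\end{equation}
The map $R:\OO\to Z$ is smooth, with $R(0)=0$ and $R'(0)=0$. Since $Q(f)$ and $Lf$ are orthogonal to $\NN$, so is $\Gamma(f)$.

\section{Decay for the linearized equation}

Let $X$ be the closed subspace of those $w\in L^2_{x,v,I}$ whose average in $x$ is orthogonal to $\NN$. Let $S(t)w=w(x-tv,v,I)$ be the free transport group, which is unitary on $L^2_{x,v,I}$. Both $S(t)$ and $K$ preserve $X$. For $t\geq0$ and $0\leq s\leq N$,
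\begin{equation}\label{bounds}
\|S(t)w\|_s\leq C(1+t)^s\|w\|_s,\qquad
\|Kw\|_s\leq C\sum_{|\gamma|\leq s}\|\Pi\partial_x^\gamma w\|_0 .
\end{equation}
The first bound, and the strong continuity of $S(t)$ on $\HH^s$, follow from $\nabla_vS(t)=S(t)(\nabla_v-t\nabla_x)$. The second holds because $V$ is a finite-dimensional subspace of $Z$.

\begin{lemma}\label{mixing}
There is $t_0>0$ such that
\[
\|\Pi S(t)Kw\|_0\leq q(t)\|\Pi w\|_0\qquad(w\in X,\ t\geq0),
\]
where $q(t)=1$ for $t<t_0$ and $q(t)=\max\{\kappa,1/2\}<1$ for $t\geq t_0$.
\end{lemma}
\begin{proof}
The bound with $q=1$ follows from (\ref{gap}). On the $k$-th Fourier coefficient in $x$, the operator acts as $\Pi e^{-itk\cdot v}K$. For $k=0$ this is $K$, acting on $\NN^\perp$, which gives the factor $\kappa$. For $k\neq0$, take an orthonormal basis $(e_n)$ of $V$. The matrix of $\Pi e^{-itk\cdot v}$ on $V$ has entries
\[
\int e^{-itk\cdot v}e_ne_{n'}\,dvdI,
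\]
which tend to $0$ as $t|k|\to\infty$ by the Riemann--Lebesgue lemma. As $|k|\geq1$, its norm is at most $1/2$ for all $t\geq t_0$, with $t_0$ independent of $k$. Plancherel's theorem concludes the proof.
\end{proof}

Since $\int_0^\infty ae^{-at}q(t)\,dt<1$, we can fix $\lambda\in(0,a)$ so small that
\begin{equation}\label{mass}
c_0:=\int_0^\infty ae^{-(a-\lambda)t}q(t)\,dt<1 .
\end{equation}
Consider the linear problem
\begin{equation}\label{lin}
\partial_tw+v\cdot\nabla_xw=Lw+h,\qquad w(0)=w_0,
\end{equation}
in its integral form
\begin{equation}\label{Duhamel}
w(t)=e^{-at}S(t)w_0+\int_0^te^{-a(t-\tau)}S(t-\tau)\big\{aKw(\tau)+h(\tau)\big\}\,d\tau .
\end{equation}

\begin{proposition}\label{decay}
Let $0\leq s\leq N$, $w_0\in\HH^s\cap X$ and $h\in C([0,\infty);\HH^s\cap X)$. Then (\ref{Duhamel}) has a unique solution $w\in C([0,\infty);\HH^s\cap X)$, and
\[
\sup_{t\geq0}e^{\lambda t}\|w(t)\|_s\leq CD,\qquad D:=\|w_0\|_s+\sup_{t\geq0}e^{\lambda t}\|h(t)\|_s .
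\]
\end{proposition}
\begin{proof}
Existence and uniqueness follow by Picard iteration, since $K$ is bounded on $\HH^s\cap X$. Put $y(t)=\sup_{\tau\leq t}e^{\lambda\tau}\|\Pi w(\tau)\|_0$, which is finite. Applying $\Pi$ to (\ref{Duhamel}) and using Lemma \ref{mixing} and (\ref{mass}), we find
\[
y(t)\leq CD+c_0\,y(t).
\]
Hence $\|\Pi w(t)\|_0\leq CDe^{-\lambda t}$. The same argument applies to $\partial_x^\gamma w$ for $|\gamma|\leq s$, because $\partial_x$ commutes with $S(t)$ and $K$. By (\ref{bounds}), $\|Kw(t)\|_s\leq CDe^{-\lambda t}$. Insert this in (\ref{Duhamel}) and use the first bound in (\ref{bounds}). The result follows, since $(1+t)^se^{-(a-\lambda)t}$ is bounded and integrable.
\end{proof}

To include time derivatives, we use the Banach space
\[
Y=\Big\{w\in\mathcal{C}:\ \|w\|_Y:=\sup_{t\geq0}e^{\lambda t}\tn{w(t)}<\infty\Big\}.
\]

\begin{corollary}\label{time}
Let $w_0\in X$, and let $h\in Y$ take values in $X$. Suppose that $w_j\in\HH^{N-j}$ $(0\leq j\leq N)$ satisfy
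\begin{equation}\label{compat}
w_{j+1}=-v\cdot\nabla_xw_j+Lw_j+\partial_t^jh(0)\qquad(0\leq j<N).
\end{equation}
Then the solution of (\ref{lin}) lies in $Y$, takes values in $X$, and satisfies
\[
\partial_t^jw(0)=w_j,\qquad\|w\|_Y\leq C\Big(\sum_{j=0}^N\|w_j\|_{N-j}+\|h\|_Y\Big).
\]
\end{corollary}
\begin{proof}
As $L$ is bounded, $B=-v\cdot\nabla_x+L$ generates a strongly continuous semigroup on $L^2_{x,v,I}$, with domain $\{w\in L^2:v\cdot\nabla_xw\in L^2\}$ \cite[Section 3.1]{Pazy}. Thus
\[
w(t)=e^{tB}w_0+\int_0^te^{\tau B}h(t-\tau)\,d\tau .
\]
By (\ref{compat}), $w_j$ is in the domain of $B$ for $j<N$. Differentiating the formula repeatedly shows that $\partial_t^jw$ exists in $L^2$ for $j\leq N$, and solves (\ref{lin}) with datum $w_j$ and source $\partial_t^jh$. All these functions lie in the closed subspace $X$, because $w$ and $h$ do. Now apply Proposition \ref{decay} to $\partial_t^jw$ with $s=N-j$.
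\end{proof}

\section{Estimates on the nonlinear perturbation}

Since $N/2+2\leq N$, the embedding $H^2(\mathbb{T}^3)\subset L^\infty$ gives
\begin{equation}\label{Sob}
\sup_x\|\partial^\alpha_\beta f(t,x)\|_{L^2_{v,I}}\leq C\tn{f(t)}\qquad(|\alpha|+|\beta|\leq N/2,\ \alpha_4\leq\ell),
\end{equation}
and likewise for scalar functions of $(t,x)$. Fix $r_0\in(0,1)$ such that $\tn{f(t)}\leq r_0$ implies $\Pi f(t,x)\in\frac12\OO$ for all $x$.

\begin{lemma}\label{nonlinear}
Let $f,g\in\mathcal{C}$ satisfy $\tn{f(t)},\tn{g(t)}\leq r\leq r_0$ for all $t$. Then $\Gamma(f),\Gamma(g)\in\mathcal{C}$ and, at each time,
\[
\tn{\Gamma(f)-\Gamma(g)}\leq Cr\,\tn{f-g}.
\]
\end{lemma}
\begin{proof}
Let $b=b(t,x)$ be scalar, and let $\Phi$ be a smooth map from $\OO$ to $\R$ or $Z$. We claim that
\begin{equation}\label{Moser}
\tn{bf}\leq C\tn b\,\tn f,\qquad\tn{\Phi(\Pi f)-\Phi(0)}\leq C_\Phi\tn f,
\end{equation}
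the first bound requiring no smallness. Indeed, a derivative of $bf$ is a sum of products of a derivative of $b$ and a derivative of $f$. With $u=\Pi f$, we have $\|\Phi(u)-\Phi(0)\|\leq C_\Phi|u|$, and a derivative of $\Phi(u)$ in $(t,x)$ is a sum of terms
\[
\Phi^{(n)}(u)\big[\partial^{\alpha^1}u,\dots,\partial^{\alpha^n}u\big].
\]
Here $\Phi^{(n)}$ is bounded on $\OO$, and derivatives in $(v,I)$ are absorbed by the norm of $Z$. In every product the total order is at most $N$, so all factors but one have order at most $N/2$. Bound these in $L^\infty_x$ by (\ref{Sob}), and the remaining one in $L^2_x$. This proves (\ref{Moser}). The same expansions show that each term is continuous in $t$ with values in $L^2$, so $\Gamma(f),\Gamma(g)\in\mathcal{C}$.

Now put $d=f-g$, $f_s=g+sd$ and $u_s=\Pi f_s$, and write $\Pi d=\sum_nd_n(t,x)e_n$. With $\partial_n$ the derivative on $V$ in the direction $e_n$, (\ref{Gamma}) gives
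\[
\Gamma(f)-\Gamma(g)=\int_0^1\Big\{\sum_nd_n\big(\partial_nR(u_s)-\partial_nA(u_s)f_s\big)-\big(A(u_s)-a\big)d\Big\}\,ds .
\]
Since $R'(0)=0$ and $A(0)=a$, (\ref{Moser}) yields
\[
\tn{\partial_nR(u_s)}+\tn{A(u_s)-a}\leq Cr,\qquad\tn{\partial_nA(u_s)}\leq C .
\]
The product bound in (\ref{Moser}) finishes the proof.
\end{proof}

We will iterate among functions with prescribed initial time derivatives. The following standard construction shows that such functions exist.

\begin{lemma}\label{lift}
Given $w_j\in\HH^{N-j}$ $(0\leq j\leq N)$, there is $g\in Y$ with $\partial_t^jg(0)=w_j$ and $\|g\|_Y\leq C\sum_j\|w_j\|_{N-j}$.
\end{lemma}
\begin{proof}
Extend the $w_j$ to $I\in\R$ by a reflection of order $N$. Let $\zeta=(\zeta',\zeta_I)$ be the Fourier variable of $(x,v,I)$, and write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The norm $\|w\|_s$ is then equivalent to the $L^2$ norm of $\omega_s\hat w$, where
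\[
\omega_s=\langle\zeta\rangle^{\min\{s,\ell\}}\langle\zeta'\rangle^{s-\min\{s,\ell\}} .
\]
The ratios $\mu_s=\omega_{s+1}/\omega_s\geq1$ are nonincreasing in $s$, so $\omega_{s'}\leq\omega_s\mu_s^{s'-s}$ for all integers $s,s'\geq0$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
\hat g(t)=\sum_{j=0}^N\frac{t^j}{j!}\,\chi(t\mu_{N-j})\,\hat w_j .
\]
This has the required derivatives at $t=0$ and vanishes for $t\geq1$. The $k$-th derivative of $t^j\chi(t\mu)$ is bounded by $C\mu^{k-j}$, and $\omega_{N-k}\mu_{N-j}^{k-j}\leq\omega_{N-j}$. This gives the bound on $\|g\|_Y$, and dominated convergence gives the continuity in time.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Gamma_j(f,\dots,\partial_t^jf)$ be the expression for $\partial_t^j\Gamma(f)$ given by the chain rule. The initial time derivatives are defined by
\begin{equation}\label{jet}
f_{j+1}=-v\cdot\nabla_xf_j+Lf_j+\Gamma_j(f_0,\dots,f_j)\qquad(0\leq j<N),
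\end{equation}
and the hypothesis says that $\eta^2:=\E(0)=\frac12\sum_j\|f_j\|_{N-j}^2<\varepsilon$.

We have $\M(m_*)=m_*$, both when $\sigma=0$ and when $\theta=0$. Hence $Q(f_*)=0$ and $f_*=G(\Pi f_*)$. As $|\Pi f_*|\leq C|\sigma|\leq C\eta$, Lemma \ref{smooth} gives $\tn{f_*}\leq C\eta$. Set
\[
w_0=f_0-f_*,\qquad w_j=f_j\quad(1\leq j\leq N).
\]
Then $\sum_j\|w_j\|_{N-j}\leq C\eta$. Moreover $w_0\in X$, by (\ref{cons}) and the choice of $\sigma$.

\medskip
\noindent{\bf Step I: Existence and decay.} For a constant $M$ to be chosen, let
\[
\mathcal{B}=\big\{g\in Y:\ \|g\|_Y\leq M\eta,\ \ \partial_t^jg(0)=w_j\ \ (0\leq j\leq N)\big\}.
\]
This set is closed in $Y$, and by Lemma \ref{lift} it is nonempty if $M$ is large. For $g\in\mathcal{B}$, let $\Psi(g)$ be the solution of (\ref{lin}) with datum $w_0$ and source
\[
h=\Gamma(f_*+g)-\Gamma(f_*).
\]
If $(C+M)\eta\leq r_0$, Lemma \ref{nonlinear} shows that $h\in Y$ and $\|h\|_Y\leq C(1+M)\eta\|g\|_Y$. Also $h$ takes values in $X$, since $\Gamma\perp\NN$. Condition (\ref{compat}) follows from (\ref{jet}) and $Lf_*+\Gamma(f_*)=0$.

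Apply Corollary \ref{time} to $\Psi(g)$, and also to $\Psi(g)-\Psi(\tilde g)$, whose initial derivatives vanish. We find that $\Psi(g)$ has initial derivatives $w_j$, and that
\begin{align*}
\|\Psi(g)\|_Y&\leq C_1\eta+C_1(1+M)\eta\,\|g\|_Y,\\
\|\Psi(g)-\Psi(\tilde g)\|_Y&\leq C_1(1+M)\eta\,\|g-\tilde g\|_Y,
\end{align*}
with $C_1$ independent of $M$. Fix a large $M\geq2C_1$. Then take $\varepsilon$ so small that $(C+M)\eta\leq r_0$ and $C_1(1+M)\eta\leq1/2$. Now $\Psi$ is a contraction of $\mathcal{B}$. Its fixed point $w$ gives a global solution $f=f_*+w$ of (\ref{LBGK}). The bound $\|w\|_Y\leq M\eta$ is assertion (3), and integrating it in time gives (2).

\medskip
\noindent{\bf Step II: Conservation and positivity.} The conservation laws hold because $w(t)\in X$ and $f_*$ satisfies (\ref{cons}). The function $A(\Pi f)$ is bounded, continuous and positive, and $\M(F)>0$. Writing $g^\#(t)=g(t,x+tv,v,I)$ and integrating (\ref{BGK}) along characteristics, we obtain
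\begin{equation}\label{char}
F^\#(t)=e^{-\int_0^tA^\#}F_0+\int_0^te^{-\int_\tau^tA^\#}A^\#(\tau)\,\M(F)^\#(\tau)\,d\tau\geq0 .
\end{equation}

\medskip
\noindent{\bf Step III: Uniqueness.} Let $\tilde f$ be a solution that is continuous in $H^2_xL^2_{v,I}$ and agrees with $f$ on $[0,t_1]$, for some $t_1\geq0$. Since $\Pi f\in\frac12\OO$, continuity gives $\Pi\tilde f\in\OO$ for a short time after $t_1$. The maps $A$ and $G$ are Lipschitz on $\OO$, and $\sup_x\|f\|_{L^2_{v,I}}\leq C$. So, during this time, (\ref{Q}) gives
\[
\|Q(f)-Q(\tilde f)\|_0\leq C\|f-\tilde f\|_0 .
\]
Duhamel's formula for $S(t)$ and Gr\"onwall's inequality show that $\tilde f=f$ beyond $t_1$. Hence $\tilde f=f$ as long as $\tilde f$ exists. Finally, a solution with locally bounded energy is locally Lipschitz in time with values in $H^2_xL^2_{v,I}$, so it belongs to this class. \qed

\section{Proof of Proposition \ref{sharp}}

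(1) For small $\sigma\neq0$, the datum $F_0=m_*$ satisfies the hypotheses and is stationary, with $\E(0)=O(\sigma^2)$. For any admissible datum with $\sigma\neq0$, Theorem \ref{main} gives $f(t)\to f_*\neq0$. So the time integral in $\E(f(t))$ diverges.

\medskip
(2) Here $2/\delta$ is not an integer, and $2/\delta-\ell-1\leq-1/2$. Choose $\varphi\in C_c^\infty(\R^3)$ and $\psi\in C_c^\infty(1,2)$, each with integral one, and let
\[
F_0=m+\epsilon\cos(x_1)\,\partial_{v_1}^{N+3}\varphi(v)\,\psi(I).
\]
For small $\epsilon>0$ we have $F_0\geq0$, condition (\ref{cons}) holds, and $\sigma=0$. Since $\partial_{v_1}^{N+3}\varphi$ annihilates polynomials of degree at most $N+2$, we have $\Pi(v\cdot\nabla_x)^jf_0=0$ for $j\leq N$. By induction, (\ref{jet}) gives $f_j=(-v\cdot\nabla_x-a)^jf_0$. These functions are smooth and compactly supported, so the initial energy is $O(\epsilon^2)$ even with all $I$-derivatives counted.

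Let $f$ be the solution from Theorem \ref{main}, and $u=\Pi f$. For $0<I<1$ we have $f_0=0$, and (\ref{char}) becomes
\begin{equation}\label{smallI}
f^\#(t)=\int_0^te^{-\int_\tau^tA^\#}A^\#(\tau)\,G(u)^\#(\tau)\,d\tau .
\end{equation}
The function $G(u)=e^{p_u}-e^{p_0}$ is entire in $z$. So on this range $f$ is a convergent series $\sum_{n\geq0}b_n(t,x,v)I^{2n/\delta}$ with continuous coefficients. Wherever $b_1\neq0$, the derivative $\partial_I^{\ell+1}f$ behaves like a nonzero multiple of $I^{2/\delta-\ell-1}$ as $I\to0$, and is not square integrable.

Suppose that the integral in the statement is finite for some $t_1>0$. Then $b_1=0$ on $[0,t_1]$. Differentiate (\ref{smallI}) in $z$ at $z=0$, and then in $t$. This gives $\partial_zG(u)|_{z=0}=0$ on $[0,t_1]$, that is,
\[
\Big(\frac2{T_\theta}-1\Big)\M(F)\big|_{I=0}=m\big|_{I=0}\qquad\text{for all }v .
\]
Comparing the two Gaussians, we get
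\[
U=0,\qquad\TT=Id,\qquad\rho\,T_\theta^{-\delta/2}\Big(\frac2{T_\theta}-1\Big)=1 .
\]
The continuity equation $\partial_t\rho+\nabla_x\cdot(\rho U)=0$ and $\rho|_{t=0}=1$ give $\rho=1$. Then $T_\theta=1$, by monotonicity of the last expression on $0<T_\theta<2$. Thus $\M(F)=m$. Also $A_{\nu,\theta}=a$, since $(3+\delta)T_\delta=\tr\TT+\delta T_\theta$. It follows that $f(t)=e^{-at}S(t)f_0$ on $[0,t_1]$, and so
\[
\rho(t,x)-1=\epsilon e^{-at}\operatorname{Re}\Big\{e^{ix_1}(it)^{N+3}\int e^{-itv_1}\varphi(v)\,dv\Big\}.
\]
For small $t>0$ this does not vanish identically in $x$, which contradicts $\rho=1$. \qed

\end{document}
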